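\documentclass[pra,reprint]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Active feedforward one-way quantum computing with atomic ensembles\\ at arbitrarily low retrieval efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically that noninteracting atomic ensembles and linear optics support one-way quantum computations of any size, without postselection, below the best known efficiency threshold of $2/3$. First we lower the threshold to $1/2$, which is the limit for cluster qubits that are measured by retrieval alone. The same improvement holds for linear optical quantum computing with single-photon sources. Then, by measuring spin-wave quadratures with noise 2.4 dB below the vacuum level, we remove the threshold altogether. In both cases the overhead is polynomial, and the storage time grows only doubly logarithmically with the size of the computation.
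\end{abstract}

\maketitle

Quantum computers are expected to factor integers and simulate many-body systems at sizes that no known classical method can reach \cite{Shor,Feynman}. Light is an attractive carrier for such a machine, particularly in the one-way model, where a computation is a sequence of adaptive single-qubit measurements on a cluster state \cite{RB}. Optical entangling operations succeed only by chance \cite{BR}, and each measurement basis depends on earlier outcomes, so the qubits must be stored. Xu, Bao, and Pan did this with an atomic ensemble \cite{Xu}. They prepared a four-qubit photon--spin-wave cluster and performed a single-qubit rotation with active feedforward. That rotation is deterministic only among the runs in which the photons are detected, and the retrieval (0.29) and detection (0.20) efficiencies combine to $\eta\approx0.06$. Their cluster construction does not scale, and their memory lifetime allows about seven feedforward steps.

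The efficiency $\eta$ decides whether such a system can be scaled up. Varnava, Browne, and Rudolph showed that a cluster can be protected against any loss below $50\%$ \cite{VBR06}. Building it from single photons, however, they needed $\eta>2/3$ \cite{VBR08}, and Barrett, Rohde, and Stace found the same condition for ensembles \cite{Barrett}. This figure is still the benchmark for photon sources \cite{Ding,Planas}. The value $1/2$ has been reached by assuming a supply of entangled pairs free of multipair emission \cite{Wei,Gong}, or of larger entangled states \cite{Psi}. Arbitrarily small efficiencies are known to suffice for matter qubits that can be rotated and measured deterministically \cite{BK,DR}. Single atoms and Rydberg-blockaded ensembles are of this kind and have produced multiphoton entangled states \cite{Thomas,Yang}, but they rely on a nonlinearity that an ordinary ensemble lacks.

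Here we prove that ordinary ensembles suffice for every $\eta>1/2$, and for every $\eta>0$ once a noisy quadrature measurement of the spin wave is added. We describe the preparation of small entangled states, then their readout, and finally the feedforward computation. The work is theoretical, and no experiment or simulation is reported.

%\textbf{Model and results.}
Our model is that of Refs.~\cite{DLCZ,Barrett}. Each spin wave is a separately addressable bosonic mode. A write pulse creates the state $\sqrt{1-\lambda}\sum_j\lambda^{j/2}|j\rangle|j\rangle_{\rm S}$ of this mode and a Stokes mode, with adjustable $\lambda$. Stokes photons are detected with any fixed efficiency $\eta_{\rm S}>0$. A read pulse converts the spin wave into light, and $\eta$ includes retrieval, propagation, and detection. The detectors do not resolve photon number and have no dark counts. Linear optics, switching, and storage are otherwise ideal; storage loss is added at the end. Time is counted in rounds, each comprising one layer of pulses, detection, classical processing, and switching.

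For the second result we also allow weak laser pulses and a destructive measurement of either quadrature $x$ or $p$ of a spin wave, where $[x,p]=i$. Its outcome carries added Gaussian noise of variance $\nu/2$, so that $\nu=1$ is the vacuum (projection-noise) level.

The task is to measure a cluster state of $N$ sites, each with at most four neighbors. Each site is measured in the computational basis or in the basis $|\alpha_\pm\rangle=(|0\rangle\pm e^{i\alpha}|1\rangle)/\sqrt2$. The angle $\alpha$ is a multiple of $\pi/2^k$, for any fixed $k\ge2$, and may depend on earlier outcomes. Already $k=2$ is universal \cite{BFK}. No run may be discarded, and the outcomes must follow the ideal distribution to within total variation distance $\Delta$. We establish three results.

(i) For every fixed $\eta>1/2$, the task can be performed with ${\rm poly}(N/\Delta)$ modes and write and read pulses. With single-photon sources and delay lines in place of ensembles, $N\,{\rm polylog}(N/\Delta)$ photons suffice whenever the product of source and detector efficiencies exceeds $1/2$.

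(ii) If quadratures can be measured with $\nu\le0.58$, then ${\rm poly}(N/\Delta)$ modes and operations suffice for every fixed $\eta>0$.

(iii) Suppose that the sites form columns, that edges join only equal or adjacent columns, and that bases depend only on earlier columns, as in the universal pattern of Ref.~\cite{BFK}. Then in both cases no excitation is stored for more than $O(\log\log(N/\Delta))$ rounds.

%\textbf{Preparation of seed states.}
The basic resource is a three-qubit Greenberger-Horne-Zeilinger (GHZ) state, which we call a seed. A qubit occupies a cell of two modes $h,v$, with $|0\rangle=h^\dagger|{\rm vac}\rangle$ and $|1\rangle=v^\dagger|{\rm vac}\rangle$. These modes are retrieved with polarizations $H$ and $V$. Take a herald cell 1 and a kept cell 2, and define
\begin{equation*}
h_\epsilon=\sqrt{\epsilon}\,h_1+\sqrt{1-\epsilon}\,h_2,\qquad
v_\epsilon=\sqrt{\epsilon}\,v_1+\sqrt{1-\epsilon}\,v_2 .
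\end{equation*}
We apply equal write pulses to the four modes. The resulting state is invariant when the same real rotation is applied to the spin-wave and Stokes modes. We can therefore herald one excitation in each of the modes $(h_\epsilon\pm v_\epsilon)/\sqrt2$ by detecting the two corresponding Stokes modes, which gives
\begin{equation}
|\psi\rangle=\tfrac12\big(h_\epsilon^{\dagger2}-v_\epsilon^{\dagger2}\big)|{\rm vac}\rangle .
\label{pair}
\end{equation}
Each click has probability $\lambda\eta_{\rm S}/(1-\lambda+\lambda\eta_{\rm S})\ge\lambda\eta_{\rm S}$. It signals exactly one excitation with probability at least $(1-\lambda)^2$, and the two other modes are empty with probability $(1-\lambda)^2$. An accepted load is thus exactly $|\psi\rangle$ with probability at least $1-6\lambda$. We take it to be exact for now.

A seed is made from three copies of $|\psi\rangle$ in three steps. (a) For each copy, with probability $1/2$, we apply the phases $i$ to $v_1$ and $-i$ to $v_2$. They are imposed on the light when each cell is read, and the choice is not used otherwise. (b) We read the herald cells, sending the $H$ light of copy $j$ to detector $j$ and its $V$ light to detector $j+1$ (mod 3). Each detector is behind a $45^\circ$ polarizer. (c) We accept if all three detectors click.

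Each copy is a superposition of an all-$h$ and an all-$v$ branch, and each branch feeds a single detector. Three clicks therefore require the branches $hhh$ or $vvv$, each of weight $1/8$, with no herald cell empty. Within either branch, a herald cell holds one or two excitations and causes a click with the respective probabilities
\begin{equation*}
w_1=2\epsilon(1-\epsilon)\frac{\eta}{2},\qquad
w_2=\epsilon^2\Big[1-\Big(1-\frac{\eta}{2}\Big)^2\Big].
\end{equation*}
If every herald cell holds one excitation, the polarizers erase the branch information. This leaves $(|000\rangle-|111\rangle)/\sqrt2$ in the kept cells, with weight $w_1^3/4$. A wave plate removes the sign.

No other coherence survives. Terms with different photon numbers arriving at some polarizer do not interfere. A $vvv$ term with a doubly occupied herald cell acquires a random sign in step (a), which dephases it from every $hhh$ term. Hence a given set of $e\ge1$ kept cells is empty with weight $w_1^{3-e}w_2^e/4$, and the remaining cells are then in an equal mixture of $|0\cdots0\rangle$ and $|1\cdots1\rangle$. The accepted state is therefore exactly a GHZ state in which each qubit survives independently with probability
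\begin{equation}
t=\frac{w_1}{w_1+w_2}=\frac{1-\epsilon}{1-\epsilon\eta/4}\ge1-\epsilon .
\label{survive}
\end{equation}
It is obtained with the constant probability $(w_1+w_2)^3/4$.

From now on we regard seeds as perfect and the read efficiency as $\eta'=t\eta$. For result (i) we set $\epsilon=(2\eta-1)/4$, so that $\eta'\ge\eta-\epsilon>1/2$. For result (ii) we set $\epsilon=1/2$. The network is a variant of those in Refs.~\cite{VBR08,Barrett}. They split the excitations evenly and give $t=1/(2-\eta)$, which is the origin of the value $2/3$. An uneven split was used for entangled pairs in the partial-readout repeater of Sangouard \textsl{et al.}~\cite{Sangouard}.

For result (ii) we also need to move a qubit from a cell into a single spin-wave mode $c$. Let $V=|0_L\rangle\langle0|+|1_L\rangle\langle1|$, where $|0_L\rangle$ and $|1_L\rangle$ are any orthonormal states with at most $K$ excitations. We show that $V$ can be heralded at any efficiency, by an argument related to the synthesis of single states in Ref.~\cite{Dakna}.

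We load $K$ excitations into the mode $(\chi a+c)/\sqrt{1+\chi^2}$, where $a$ is an auxiliary spin wave and $\chi\ll1$. This is done as above, with the Stokes mode divided among $K$ detectors that must all click. The load is accepted with probability $\Theta(\lambda^K)$ and is wrong with conditional probability $O(\lambda)$. Its state is
\begin{equation*}
(1+\chi^2)^{-K/2}\sum_{j=0}^K\chi^j\binom{K}{j}^{1/2}|j\rangle_a|K-j\rangle_c .
\end{equation*}
Next we read $a$ and the qubit cell, and add a laser mode $r$ in the coherent state of amplitude $\chi$. A linear network feeds $K+1$ detectors with the modes
\begin{equation*}
d_l=\gamma\,(\mu_{0l}\,h+\mu_{1l}\,v+a-l\,r)+\text{vacuum modes},
\end{equation*}
for $l=0,\dots,K$. All losses are included here. Passive optics realizes every matrix of norm at most one, so any coefficients $\mu_{zl}$ are attainable with a small enough constant $\gamma>0$. We accept if all the detectors click.

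Sectors of different total photon number contribute incoherently. The cell supplies one photon, so $a$ and $r$ must supply at least $K$. If they supply exactly $K$, no photon can have been lost, and the detection acts as
\begin{gather*}
\langle{\rm vac}|\prod_l d_l\ \to\ \gamma^{K+1}\langle{\rm vac}|\,(hF_0+vF_1),\\
F_z=\sum_l\mu_{zl}\prod_{m\ne l}(a-m\,r).
\end{gather*}
By Lagrange interpolation, the $K+1$ products in $F_z$ form a basis of the homogeneous polynomials of degree $K$ in $a$ and $r$. We may thus choose the $\mu_{zl}$, independently of $\chi$, so that
\begin{equation*}
F_z=\sum_{j=0}^K\frac{\langle K-j|z_L\rangle}{\sqrt{j!\binom Kj}}\;a^jr^{K-j}.
\end{equation*}
The operator applied to the qubit is then
\begin{equation}
\gamma^{K+1}\chi^Ke^{-\chi^2/2}(1+\chi^2)^{-K/2}\;V .
\label{transfer}
\end{equation}
The sectors in which $a$ and $r$ supply more than $K$ photons have total probability $O(\chi^{2K+2})$. The transfer is therefore accepted with probability $\Theta(\chi^{2K})$, and it then equals $V$ except with probability $O(\chi^2)$. The efficiencies affect only the constants.

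%\textbf{Readout of stored qubits.}
We next characterize the readout. Say that a qubit is readable with overlap $\Omega$ if we can measure either $\sigma_z$ or $\sigma_x$, at our choice, and each measurement is equivalent to an ideal one followed by a classical channel $W(y|z)$ with
\begin{equation*}
\sum_y\sqrt{W(y|0)W(y|1)}\le\Omega .
\end{equation*}
The maximum-likelihood guess of the ideal outcome $z$ is then wrong with probability at most $\Omega$. Retrieval followed by polarization analysis is an erasure channel with $\Omega=1-\eta'$. In case (i) we thus have $\Omega<1/2$.

In case (ii) we transfer the qubit into Gottesman-Kitaev-Preskill states \cite{GKP}, which have been considered for collective spins in Ref.~\cite{OV}. There are normalizable codewords for which $x$ modulo $2\sqrt\pi$ is concentrated as closely as desired at $0$ for $|0_L\rangle$ and at $\sqrt\pi$ for $|1_L\rangle$, while the same holds for $p$ and $|\pm_L\rangle$ \cite{GKP}. We keep the analog outcome \cite{Fukui} modulo $2\sqrt\pi$. As the codewords sharpen, its two densities converge in $L^1$ to $f(y)$ and $f(y-\sqrt\pi)$, where
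\begin{equation*}
f(y)=\frac{1}{2\sqrt\pi}\sum_{m\in\mathbb Z}e^{-\pi\nu m^2/4}e^{i\sqrt\pi my}.
\end{equation*}
The Cauchy-Schwarz inequality and Parseval's identity bound the limiting overlap $\Omega_\infty$ by
\begin{align}
\Omega_\infty^2&\le2\sqrt\pi\int_0^{2\sqrt\pi}f(y)f(y-\sqrt\pi)\,dy\nonumber\\
&=\sum_{m\in\mathbb Z}(-1)^me^{-\pi\nu m^2/2}\nonumber\\
&\le1-2e^{-\pi\nu/2}+2e^{-2\pi\nu}.
\label{gkp}
\end{align}
At $\nu=0.58$ the last expression is below $0.2482<1/4$, and smaller $\nu$ is covered by adding noise. The overlap is continuous in $L^1$. It therefore stays below $1/2$ if we take sharp enough codewords, truncate them at a large enough $K$, orthonormalize them, and bin $y$ finely. This fixes $K$ and $V$ once and for all.

The measurement operators must also be diagonal in the measured basis. To ensure this, we transfer with $V\sigma_x^{b}\sigma_z^{b'}$, where $b$ and $b'$ are fresh random bits. When reading $\sigma_z$ we report $(y,b)$ and ignore $b'$. Averaging over $b'$ removes the off-diagonal elements, and the known flip $b$ leaves the overlap unchanged. For $\sigma_x$ the two bits exchange roles. Thus $\Omega<1/2$ holds in case (ii) as well.

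Any overlap below $1/2$ can be made arbitrarily small by encoding. We concatenate the two encoders $|z\rangle\to|zz\rangle$ and $|\pm\rangle\to|{\pm}{\pm}\rangle$, the building blocks of parity codes \cite{Ralph}, and read all physical qubits in the desired Pauli basis. In the basis that an encoder copies, the bit is observed twice, so its overlap $u$ becomes $u^2$. In the other basis, the two ideal outcomes are uniformly random subject to their parity being the encoded bit. The overlap $w$ then becomes at most $2w-w^2$ (Proposition 5 of Ref.~\cite{Arikan}). We track these upper bounds, starting from $u=w=\Omega$, and at each new level we copy the basis whose bound is larger.

Let $u\ge w$, $s=u+w<1$, and $g=u-w$. Primes denote the sum and the absolute difference at the following levels. Then
\begin{gather*}
1-s'=(1-w)^2-u^2=(1-s)(1+g),\\
g'\ge2w-w^2-u^2=s-g-(s^2+g^2)/2 .
\end{gather*}
Since $s^2\le s$ and $g^2\le g+g'$, the second line gives $g+g'\ge s/3$. The first line then gives $1-s''\ge(1-s)(1+s/3)$, so that
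\begin{equation*}
\frac{s''}{1-s''}\le\frac{2+s}{3+s}\,\frac{s}{1-s}\le\frac34\,\frac{s}{1-s}.
\end{equation*}
We reach $s\le1/8$ within $\lceil\log_{4/3}[8/(1-2\Omega)]\rceil$ pairs of levels. From there on we alternate the encoders, which gives $s''\le2u^2+4w^2\le4s^2$. After $j$ more pairs, $4s\le2^{-2^j}$. Each pair multiplies the length by four, and $\log_{4/3}4<5$. A code of length
\begin{equation}
n=O\big[(1-2\Omega)^{-5}\log^2(1/\xi)\big]
\label{length}
\end{equation}
therefore lets us read either logical Pauli operator with error at most $\xi$.

Some condition on the readout is unavoidable, by a version of the no-cloning argument of Ref.~\cite{BDS}. Encode a qubit in any way, and consider any two procedures that estimate $\sigma_x$ and $\sigma_z$ from the retrieved light. Let $e_x$ and $e_z$ be their average errors on the respective eigenstates. If $\eta\le1/2$, the loss can be represented by a splitter with two outputs of transmission $\eta$, and one procedure can be run on each output. This defines a joint measurement $\{G_{mm'}\}$ on the qubit, with $m,m'=\pm1$, and
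\begin{equation*}
2-2e_x-2e_z=\tfrac12\sum_{m,m'}{\rm Tr}\,[G_{mm'}(m\sigma_x+m'\sigma_z)]\le\sqrt2 .
\end{equation*}
Hence $e_x+e_z\ge1-1/\sqrt2$. The threshold in (i) is thus optimal among schemes whose stored qubits can be measured in either basis by retrieval alone. Result (ii) escapes this bound because the quadrature is selected before any light leaves the ensemble. Quadrature readout alone obeys the same bound when $\nu\ge1$, since heterodyne detection yields both quadratures with $\nu=1$.

%\textbf{Computation with feedforward.}
Reliable Pauli readout lets us carry out the one-way computation. Each site is represented by a block with redundant arms, as in Refs.~\cite{DR,Azuma}. The block has a center qubit $o$, arm qubits $m_1,\dots,m_D$, and port qubits $q_1,\dots,q_D$, in the state
\begin{equation}
|\Phi\rangle=\prod_{j=1}^D{\rm CZ}_{o\,m_j}\;|+\rangle_o\bigotimes_{j=1}^D\frac{|00\rangle_{m_jq_j}+|11\rangle_{m_jq_j}}{\sqrt2},
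\label{block}
\end{equation}
where CZ is the controlled-phase gate. The center and the arms are encoded as in Eq.~(\ref{length}), while the ports are plain cells. Operations on the ports commute with the CZ gates, so we may imagine that they come first. Whatever has happened to its port, reading an arm in the $\sigma_z$ basis with outcome $z$ detaches it and applies the known operator $\sigma_z^z$ to the center.

Two cells are joined by fusion \cite{BR}. We read both onto a balanced beam splitter and accept a coincidence. Each cell holds at most one excitation, so a coincidence is an exact projection on the singlet. Wave plates turn this into any chosen maximally entangled state. For two independent, maximally mixed qubits the success probability is $P=\eta'^2/4$.

Each block devotes $R=\lceil P^{-1}\ln(1/\delta)\rceil$ arms to each neighbor, where $\delta$ is fixed below. For every edge we attempt $R$ fusions between the corresponding ports, projecting on $\frac12\sum_{z,z'}(-1)^{zz'}|zz'\rangle$. They all fail with probability $(1-P)^R\le\delta$. We read the two arms of one successful fusion in the $\sigma_x$ basis and detach the other arms of that edge. For outcomes $s_1,s_2$, the state $|yy'\rangle$ of the two centers is multiplied by
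\begin{equation*}
\tfrac14\sum_{z,z'}(-1)^{zz'+z(y+s_1)+z'(y'+s_2)}=\tfrac12(-1)^{(y+s_1)(y'+s_2)} .
\end{equation*}
This is the CZ gate of the cluster edge, up to known $\sigma_z$ operators.

Another $k$ arms supply the rotations $R_z(\theta)=\exp(-i\theta\sigma_z/2)$, so that $D\le4R+k$. Before the block is accepted for use, their ports are detected behind polarizers. This succeeds with probability $(\eta'/2)^k$. The polarizers are set to prepare arm $j$ in $\cos(\theta_j/2)|0\rangle-i\sin(\theta_j/2)|1\rangle$, with $\theta_j=\pi/2^j$. Reading this arm in the $\sigma_x$ basis applies $R_z(\pm\theta_j)$ to the center, with a random but known sign.

To measure the site in the basis $|\alpha_\pm\rangle$, we must apply $R_z(-\alpha)$ and then read $\sigma_x$. Feedforward absorbs the random signs, by the angle-doubling method of Ref.~\cite{Cirac}. We treat the arms in the order $j=k,\dots,1$. At step $j$ the angle still to be applied is a multiple of $\theta_j$. If it is an odd multiple we read the arm in the $\sigma_x$ basis, and otherwise we detach the arm. For either outcome the remaining angle is a multiple of $2\theta_j$. At the end it is a multiple of $\pi$ which, like every other $\sigma_z$ byproduct, only relabels the outcome at the center. For a computational-basis measurement we detach these arms and read $\sigma_z$. Every sequence of outcomes thus implements the intended measurement.

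It remains to produce the blocks. Regard a seed as the three-index tensor that equals one when its indices agree and zero otherwise. Each of the two encoders is this tensor, up to Hadamard gates. The amplitude of Eq.~(\ref{block}) is proportional to $\prod_j(-1)^{yz_j}$, where $y$ is the value of the center and $z_j$ is the common value of $m_j$ and $q_j$. It is obtained by using $D-1$ seeds to copy $y$ and attaching one seed per arm through a Hadamard gate. The encoded block is therefore a tree of
\begin{equation*}
L=2D-1+(D+1)(n-1)
\end{equation*}
seeds, whose edges are contracted by fusions. In case (ii), the seed qubits that will be physical code qubits are first transferred by Eq.~(\ref{transfer}). Hadamard gates on these qubits are absorbed in the transfer or, in case (i), in the readout optics. Up to normalization, a seed is an isometry from any one index to the others, and hence so is every subtree. Each qubit of a subtree is thus maximally mixed, and every fusion of two subtrees succeeds with probability $P$.

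A tree with $\ell\ge2$ vertices and degree at most three has an edge that splits it into parts of at most $3\ell/4$ vertices. Indeed, the largest branch at a centroid has between $(\ell-1)/3$ and $\ell/2$ vertices, which settles $\ell\ge4$, and any edge will do for $\ell\le3$. Splitting recursively gives an assembly plan with at most $\log_{4/3}L$ rounds of fusions. Failed pieces are discarded, and they never touch the computation.

The plan has $O(L)$ stages, counting loading, seed preparation, transfers, fusions, and the detection of the rotation ports. Suppose that a stage succeeds with probability at least $\rho$ and must deliver $M$ copies. We make $\lceil2M/\rho\rceil\le3M/\rho$ attempts in parallel. By the Chernoff bound, the stage falls short with probability at most $e^{-M/4}$. We ask the last stage for $M_0=\Theta(\log(L/\delta))$ copies and use one of them. Every other stage is asked for more, so for suitable $M_0$ the total probability of a shortfall is at most $\delta$. The number of finished seeds required is
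\begin{equation}
M_{\rm seed}\le3\,(2/\eta')^k\,M_0\,L^{\,1+\log_{4/3}(3/P)} .
\label{cost}
\end{equation}

We now set $\delta=\Delta/(6N)$ and $\xi=\delta/(D+1)$. Then $L=O(\log^3(1/\delta))$, and $M_{\rm seed}$ is polylogarithmic in $1/\delta$. In case (ii) at most $3M_{\rm seed}$ accepted transfers are used per site. Taking $\chi^2$ to be a small constant times $\delta/M_{\rm seed}$ makes them all exact, except with probability $\delta$. The transfers on one seed succeed with probability at least of order $\chi^{6K}$, so the number $M_{\rm load}$ of accepted loads needed is polynomial in $1/\delta$. In both cases we finally take $\lambda$ to be a small constant times $\delta/M_{\rm load}$. All these loads are then exact, except with probability $\delta$, and the number of write pulses is again polynomial. These bounds include the pieces that are later discarded, so heralding cannot amplify the errors.

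Wrong loads, wrong transfers, shortfalls, and decoding errors each contribute at most $N\delta$ to the total error. The at most $2N$ edges contribute at most $2N\delta$. The sum is at most $\Delta$, which proves (i) and (ii) for ensembles.

With single-photon sources, Eq.~(\ref{pair}) results from sending two photons polarized at $\pm45^\circ$ into one port of a beam splitter of reflectivity $\epsilon$. Uniform source loss commutes with linear optics and can be assigned to the detectors. There are no loading errors, so each site consumes $O(M_{\rm seed})$ photons. This completes (i).

For (iii), we schedule the blocks of each column to be finished just before the preceding column is measured. Their production takes at most $\log_{4/3}L+4$ rounds. One cycle of the computation then takes $k+3$ rounds. The first fuses ports for all newly available edges, and the second reads the arms of those edges. The next $k$ read the rotation arms of the older column, and the last reads its centers. A block takes part in at most two cycles, so the longest storage time is
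\begin{equation}
T\le\log_{4/3}L+2k+10=O(\log\log(N/\Delta)).
\label{time}
\end{equation}

This bound also lets us include storage loss. Suppose that each excitation survives a round with probability $e^{-1/Q}$, and let $\tau=e^{-T/Q}$. Attenuation and added noise can bring all modes to the worst case, in which $\eta$ becomes $\tau\eta$ and $\nu$ becomes $(\nu+1-\tau)/\tau$. If $\eta>1/2$ in case (i), or $\nu<0.58$ in case (ii), the proofs apply whenever $T/Q$ is below a positive constant. At fixed $\Delta$ and large $Q$, Eq.~(\ref{time}) then allows $\exp[\exp(CQ)]$ feedforward steps, for some $C>0$. The number of steps in Ref.~\cite{Xu} is only proportional to the lifetime. The gain comes from continually moving the information to fresh encoded qubits, an idea used for optical memories in Ref.~\cite{VBR07}.

%\textbf{Discussion.}
In summary, the efficiency needed for scalable one-way quantum computing with noninteracting ensembles falls from $2/3$ to $1/2$ with retrieval alone, and to any positive value with quadrature readout. For the single-photon source of efficiency 0.712 in Ref.~\cite{Ding}, result (i) lowers the efficiency demanded of the remaining components from about 0.94 to about 0.70. Result (ii) covers the efficiencies of Ref.~\cite{Xu}, although it needs a measurement that was not part of that apparatus.

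That measurement is a standard one. Write and read couplings of equal strength to a common optical mode add up to a quantum nondemolition interaction, which displaces the light by $\kappa x$ \cite{Hammerer}. Homodyne detection with efficiency $\eta_{\rm Q}$ then gives $\nu=1/(\eta_{\rm Q}\kappa^2)$, so that $\eta_{\rm Q}=0.20$ calls for $\kappa^2\approx9$. In a real ensemble, spontaneous scattering adds to $\nu$ and must be kept small by a large optical depth. Collective spins have been measured with noise about 20 dB below the projection level \cite{Hosten}, whereas 2.4 dB suffices here.

Like the thresholds they improve on, these results concern scalability in principle. The polynomials are of high degree, and the overhead is far beyond present experiments. We have not treated dark counts, mode mismatch, or phase noise, which would call for an outer fault-tolerant code. Reducing the overhead remains open, as does finding the exact noise limit of quadrature readout, which lies between $\nu=0.58$ and $\nu=1$.

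\begin{thebibliography}{99}
\bibitem{Shor} P. W. Shor, SIAM J. Comput. \textbf{26}, 1484 (1997).
\bibitem{Feynman} R. P. Feynman, Int. J. Theor. Phys. \textbf{21}, 467 (1982).
\bibitem{RB} R. Raussendorf and H. J. Briegel, Phys. Rev. Lett. \textbf{86}, 5188 (2001).
\bibitem{BR} D. E. Browne and T. Rudolph, Phys. Rev. Lett. \textbf{95}, 010501 (2005).
\bibitem{Xu} X.-F. Xu, X.-H. Bao, and J.-W. Pan, Phys. Rev. A \textbf{86}, 050304(R) (2012).
\bibitem{VBR06} M. Varnava, D. E. Browne, and T. Rudolph, Phys. Rev. Lett. \textbf{97}, 120501 (2006).
\bibitem{VBR08} M. Varnava, D. E. Browne, and T. Rudolph, Phys. Rev. Lett. \textbf{100}, 060502 (2008).
\bibitem{Barrett} S. D. Barrett, P. P. Rohde, and T. M. Stace, New J. Phys. \textbf{12}, 093032 (2010).
\bibitem{Ding} X. Ding \textsl{et al.}, Nat. Photonics \textbf{19}, 387 (2025).
\bibitem{Planas} X. Barcons Planas, H. M. Chrzanowski, and J. Wolters, arXiv:2606.16741.
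\bibitem{Wei} Z.-H. Wei, Y.-J. Han, C. H. Oh, and L.-M. Duan, arXiv:0912.1493.
\bibitem{Gong} Y.-X. Gong, X.-B. Zou, T. C. Ralph, S.-N. Zhu, and G.-C. Guo, arXiv:1005.1126.
\bibitem{Psi} S. Bartolucci \textsl{et al.}, arXiv:2506.11975.
\bibitem{BK} S. D. Barrett and P. Kok, Phys. Rev. A \textbf{71}, 060310(R) (2005).
\bibitem{DR} L.-M. Duan and R. Raussendorf, Phys. Rev. Lett. \textbf{95}, 080503 (2005).
\bibitem{Thomas} P. Thomas, L. Ruscio, O. Morin, and G. Rempe, Nature \textbf{608}, 677 (2022).
\bibitem{Yang} C.-W. Yang \textsl{et al.}, Nat. Photonics \textbf{16}, 658 (2022).
\bibitem{DLCZ} L.-M. Duan, M. D. Lukin, J. I. Cirac, and P. Zoller, Nature \textbf{414}, 413 (2001).
\bibitem{BFK} A. Broadbent, J. Fitzsimons, and E. Kashefi, in \emph{Proc. 50th IEEE Symp. on Foundations of Computer Science} (2009), p. 517.
\bibitem{Sangouard} N. Sangouard \textsl{et al.}, Phys. Rev. A \textbf{77}, 062301 (2008).
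\bibitem{Dakna} M. Dakna, J. Clausen, L. Kn\"oll, and D.-G. Welsch, Phys. Rev. A \textbf{59}, 1658 (1999).
\bibitem{GKP} D. Gottesman, A. Kitaev, and J. Preskill, Phys. Rev. A \textbf{64}, 012310 (2001).
\bibitem{OV} S. Omanakuttan and T. J. Volkoff, arXiv:2211.05181.
\bibitem{Fukui} K. Fukui, A. Tomita, and A. Okamoto, Phys. Rev. Lett. \textbf{119}, 180507 (2017).
\bibitem{Ralph} T. C. Ralph, A. J. F. Hayes, and A. Gilchrist, Phys. Rev. Lett. \textbf{95}, 100501 (2005).
\bibitem{Arikan} E. Ar{\i}kan, IEEE Trans. Inf. Theory \textbf{55}, 3051 (2009). The statement used is that if a discrete binary-input channel $W$ has overlap $w$, then the channel $\frac12\sum_{z'}W(y_1|z\oplus z')W(y_2|z')$ has overlap at most $2w-w^2$.
\bibitem{BDS} C. H. Bennett, D. P. DiVincenzo, and J. A. Smolin, Phys. Rev. Lett. \textbf{78}, 3217 (1997).
\bibitem{Azuma} K. Azuma, K. Tamaki, and H.-K. Lo, Nat. Commun. \textbf{6}, 6787 (2015).
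\bibitem{Cirac} J. I. Cirac, W. D\"ur, B. Kraus, and M. Lewenstein, Phys. Rev. Lett. \textbf{86}, 544 (2001).
\bibitem{VBR07} M. Varnava, D. E. Browne, and T. Rudolph, New J. Phys. \textbf{9}, 203 (2007).
\bibitem{Hammerer} K. Hammerer, A. S. S{\o}rensen, and E. S. Polzik, Rev. Mod. Phys. \textbf{82}, 1041 (2010).
\bibitem{Hosten} O. Hosten, N. J. Engelsen, R. Krishnakumar, and M. A. Kasevich, Nature \textbf{529}, 505 (2016).
\end{thebibliography}

\end{document}
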